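\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Tempered Gibbs fields on unbounded degree graphs]
{A short construction of tempered Gibbs random fields on unbounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Kondratiev, Kozitsky and Pasurek
on real-valued spins on unbounded degree graphs, according to which the
tempered Gibbs random fields form a non-void weakly compact set and obey
uniform exponential estimates. The estimates are obtained directly in
infinite volume, from the one-point DLR equations and one application of
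Jensen's inequality. The same argument shows that the set of tempered
fields does not depend on the parameters used to define it. In the last
section, the summability condition imposed on the graph is derived from a
logarithmic repulsion between vertices of large degree.
\end{abstract}

\maketitle

\section{Introduction and paper overview}

\subsection{Introduction}

When spins are unbounded, the existence of a Gibbs random field depends on
a priori moment estimates. On $\mathbb{Z}^d$, such estimates were obtained
by the superstability method \cite{Ru,LP}, by one-point bounds
\cite{BH}, and, for differentiable potentials, by integration by parts with
Lyapunov functionals \cite{AKRT}. Graphs of unbounded degree were treated by
Kondratiev, Kozitsky and Pasurek \cite{KKP}, who adapted the technique of
\cite{KP}. Under a weighted summability condition on the degrees, they proved
that the tempered Gibbs fields form a non-void compact set and have uniformly
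bounded exponential moments. Their method was later applied to random
interactions \cite{KKP2} and to random configurations \cite{DKKP}. Recently,
Panagiotis and Veitch \cite{PV} obtained regularity estimates on general
graphs by comparing clusters of large spins with a branching process. Their
main theorem assumes $\sup_x\sum_y|J_{xy}|<\infty$, which for equal couplings
on all edges means bounded degree.

Thus, as far as we know, the argument of \cite{KKP} has remained the simplest
proof of their theorem. It begins with a one-point exponential bound. The
multiple H\"older inequality turns this into a system of linear inequalities
for the logarithmic moments of a finite-volume measure. The system is closed
by a weighted summation under a contraction condition, and a second H\"older
inequality gives a bound for the weighted norm. Finally, the influence of the
boundary condition is shown to vanish as the volume grows, and the bound is
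transferred to all tempered Gibbs fields by truncation and Fatou's lemma.

In the present paper we sum over the vertices \emph{before} taking
expectations. The interaction is then absorbed by the single-spin potential
for each tempered configuration separately. No moment has to be known finite
in advance, and so the system of inequalities, the contraction condition, the
boundary terms and the passage to the limit all drop out. We keep from
\cite{KP,KKP}, see also \cite{BH}, the ideas of starting with a one-point
exponential bound and of using slowly varying weights; general weights of
this kind appear in \cite{KKP2}. The final compactness step is the classical
one, cf.\ \cite{Do,Ge}.

\subsection{The paper overview}

For each vertex $x$, we write down a function $Y_x$ of the spins at $x$ and
at its neighbors, such that $\mu(e^{Y_x})\le 1$ for every Gibbs field $\mu$
(Lemma \ref{L1}). We then show that every tempered configuration obeys
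\[
\exp\big(\lambda\|\omega\|_{p,\alpha}^p\big)\le C\sum_x \bar w(x)\,e^{Y_x(\omega)},
\]
where $\bar w$ is a probability distribution on the vertices (Lemma
\ref{L2}). Integration gives the a priori estimate, and this estimate gives
both existence and compactness.

Section \ref{S2} contains the model and Theorem \ref{T1}, which comprises the
basic and the extended theorems of \cite{KKP} (Theorems 2.3 and 3.1 there; we
use the numbering of the arXiv version). Two extensions are stated in Section
\ref{S3}. The complete proof of Theorem \ref{T1} is in Subsections \ref{S41}
and \ref{S42}; it uses no result of \cite{KKP}. Section \ref{S5}, which is
independent of the rest, concerns the examples of graphs given in \cite{KKP}.

\section{The setup and the basic theorem}\label{S2}

\subsection{The model}

Let ${\sf G}=({\sf V},{\sf E})$ be an infinite, connected, locally finite
simple graph with a root $o$. We write $x\sim y$ for adjacency, $n(x)\ge1$
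for the degree, and $\rho$ for the path distance. For $\alpha,\theta>0$, set
\[
w_\alpha(x)=e^{-\alpha\rho(o,x)},\qquad
\Theta(\alpha,\theta)=\sum_x w_\alpha(x)\sum_{y\sim x}[n(x)n(y)]^\theta .
\]
The spins interact through continuous potentials
$W:\mathbb{R}^2\to\mathbb{R}$ and $V:\mathbb{R}\to\mathbb{R}$, the first of
which is symmetric.

\begin{assumption}\label{A}
There are positive $\theta,r,q,I_W,J_W,a_V,c_V$ such that:
\begin{itemize}
\item[(i)] $\Theta(\alpha,\theta)<\infty$ for some $\alpha>0$ (any such
$\alpha$ is called admissible);
\item[(ii)] $|W(u,v)|\le[I_W+J_W(|u|^r+|v|^r)]/2$ for all $u,v\in\mathbb{R}$;
\item[(iii)] $V(u)\ge a_V|u|^q-c_V$ for all $u\in\mathbb{R}$, and
$q>p_0:=r+r/\theta$.
\end{itemize}
\end{assumption}

\subsection{The basic result}

We give $\Omega=\mathbb{R}^{\sf V}$ the product topology, and the set
$\mathcal{P}(\Omega)$ of Borel probability measures the weak topology. We
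write $\mu(f)=\int f\,{\rm d}\mu$, and $\Lambda\Subset{\sf V}$ if $\Lambda$ is
finite and non-void. For such $\Lambda$ and for $\xi\in\Omega$, let
$\omega=\omega_\Lambda\times\xi_{\Lambda^c}$ and
\begin{align*}
H_\Lambda(\omega_\Lambda|\xi)&=\sum_{\{x,y\}\in{\sf E}:\ \{x,y\}\cap\Lambda\ne\emptyset}
W(\omega(x),\omega(y))+\sum_{x\in\Lambda}V(\omega(x)),\\
\pi_\Lambda(f|\xi)&=\frac1{Z_\Lambda(\xi)}\int_{\mathbb{R}^\Lambda}
f(\omega)\,e^{-H_\Lambda(\omega_\Lambda|\xi)}\,{\rm d}\omega_\Lambda ,
\end{align*}
where $Z_\Lambda(\xi)$ is the normalization, finite because $q>r$. If
$\Lambda=\{x\}$, we write $H_x$, $Z_x$, $\pi_x$. Put
$\mu\pi_\Lambda=\int\pi_\Lambda(\cdot|\xi)\,\mu({\rm d}\xi)$. By Fubini's
theorem, the kernels are consistent:
\begin{equation}\label{cons}
\pi_\Lambda(\cdot|\xi)\,\pi_\Delta=\pi_\Lambda(\cdot|\xi),\qquad \Delta\subset\Lambda .
\end{equation}
The set $\mathcal{G}$ of \emph{Gibbs random fields} consists of those
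$\mu\in\mathcal{P}(\Omega)$ that solve the DLR equations
$\mu\pi_\Lambda=\mu$, $\Lambda\Subset{\sf V}$.

For $p>0$ and $w:{\sf V}\to(0,\infty)$, let
\[
\|\omega\|_{p,w}^p=\sum_x w(x)|\omega(x)|^p,\qquad
L^p(w)=\{\omega\in\Omega:\|\omega\|_{p,w}<\infty\},
\]
and abbreviate $\|\cdot\|_{p,w_\alpha}$ to $\|\cdot\|_{p,\alpha}$. For summable
$w$, the spaces $L^p(w)$ decrease as $p$ grows. The \emph{tempered} Gibbs
fields are the elements of
\[
\mathcal{G}_{p,\alpha}=\{\mu\in\mathcal{G}:\mu(L^p(w_\alpha))=1\}.
\]

\begin{theorem}[{\sc Basic}]\label{T1}
Let $\alpha$ be admissible and $p\in[p_0,q)$. Then $\mathcal{G}_{p,\alpha}$
is non-void and weakly compact. For all $\lambda>0$ and $x\in{\sf V}$, there
are finite constants $C(p,\alpha;\lambda)$ and $C(p,\alpha;\lambda,x)$ such
that each $\mu\in\mathcal{G}_{p,\alpha}$ obeys
\begin{align}
\int_\Omega\exp\big(\lambda\|\omega\|_{p,\alpha}^p\big)\,\mu({\rm d}\omega)
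&\le C(p,\alpha;\lambda),\label{E1}\\
\int_\Omega\exp\big(\lambda|\omega(x)|^p\big)\,\mu({\rm d}\omega)
&\le C(p,\alpha;\lambda,x).\label{E2}
\end{align}
\end{theorem}

\section{Extensions}\label{S3}

\subsection{More on temperedness}

In \cite{KKP}, the sets $\mathcal{G}_{p,\alpha}$ are presented as a scale
ordered by inclusion. The inclusions turn out to be equalities.

\begin{theorem}\label{T2}
The set $\mathcal{G}_{p,\alpha}$ is one and the same for all $p\in[p_0,q]$
and all admissible $\alpha$. The estimate \eqref{E1} holds also for $p=q$ if
$2\lambda\Theta(\alpha,\theta)<a_V$.
\end{theorem}

We denote this set by $\mathcal{G}^{\rm t}$. Two comments are in order.
\begin{itemize}
\item That \eqref{E1} extends to $p=q$ for small $\lambda$ was already
remarked in \cite{KKP}.
\item Our proofs use only the finiteness of
$\sum_x n(x)^{1+\theta}w_\alpha(x)$, which is at most
$\Theta(\alpha,\theta)$. This sum may replace $\Theta(\alpha,\theta)$
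throughout Sections \ref{S2}--\ref{S4}.
\end{itemize}

\subsection{More on weak compactness}

Let $\underline\alpha$ be the infimum of the admissible $\alpha$, and let
$\widetilde\Omega$ be the intersection of the spaces $L^p(w_\alpha)$ with
$p\in[p_0,q)$ and $\alpha>\underline\alpha$, with the topology of convergence
in each of them. It is a Polish space, whose Borel sets are the traces of
those of $\Omega$. By Theorem \ref{T2}, $\mathcal{G}^{\rm t}$ is exactly the
set of Gibbs fields carried by $\widetilde\Omega$. We also recover
\cite[Theorem 3.2]{KKP}.

\begin{theorem}\label{T3}
The set $\mathcal{G}^{\rm t}$ is compact in the weak topology of
$\mathcal{P}(\widetilde\Omega)$.
\end{theorem}

\section{Properties of the local Gibbs specification}\label{S4}

\subsection{Moment estimates}\label{S41}

Define
\[
E_x(\omega)=\sum_{y\sim x}\big(1+|\omega(x)|^r+|\omega(y)|^r\big),\qquad
Y_x(\omega)=\frac{a_V}{2}|\omega(x)|^q-KE_x(\omega),
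\]
where $K=I_W+J_W+c+|\log A|$, with
\[
c=c_V+\max_{[0,1]}V\ge0,\qquad A=\int_{\mathbb{R}}e^{-a_V|u|^q/2}\,{\rm d}u .
\]

\begin{lemma}\label{L1}
For all $x\in{\sf V}$ and $\xi\in\Omega$, we have $\pi_x(e^{Y_x}|\xi)\le1$.
Consequently, $\mu(e^{Y_x})\le1$ whenever $\mu\pi_x=\mu$.
\end{lemma}

\begin{proof}
Let $\omega$ equal $u$ at $x$ and $\xi$ elsewhere. For $v\in[0,1]$, by (ii),
(iii) and $E_x\ge1$,
\begin{align*}
H_x(v|\xi)-H_x(u|\xi)&\le c-a_V|u|^q+(I_W+J_W)E_x(\omega)\\
&\le KE_x(\omega)-a_V|u|^q-\log A .
\end{align*}
Since $Z_x(\xi)\ge\min_{v\in[0,1]}e^{-H_x(v|\xi)}$, it follows that
\[
e^{Y_x(\omega)}\,\frac{e^{-H_x(u|\xi)}}{Z_x(\xi)}\le\frac1A\,e^{-a_V|u|^q/2}.
\]
The integral of the right-hand side over $u$ is $1$.
\end{proof}

The next lemma is deterministic. In it, $w:{\sf V}\to(0,\infty)$ is any
weight such that, for some finite $\varkappa$ and $\Theta$,
\begin{equation}\label{w}
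w(o)=1,\qquad w(x)\le\varkappa w(y)\ \text{ for }x\sim y,\qquad
\sum_x n(x)^{1+\theta}w(x)\le\Theta .
\end{equation}
For admissible $\alpha$, the weight $w_\alpha$ obeys \eqref{w} with
$\varkappa=e^\alpha$ and $\Theta=\Theta(\alpha,\theta)$. Note that
$S:=\sum_xw(x)$ lies in $[1,\Theta]$. Given $p,\lambda>0$, put
\begin{equation}\label{C}
M=K(1+\varkappa),\quad
b=\sup_{t\ge0}\Big(\lambda\Theta t^p+Mt^{p_0}-\frac{a_V}2t^q\Big),\quad
C=e^{b+2M\Theta}.
\end{equation}
As $p_0<q$, the constant $b$ is finite if $p<q$, and also if $p=q$ and
$2\lambda\Theta<a_V$. We consider only such $p$ and $\lambda$.

\begin{lemma}\label{L2}
For every $\omega\in L^{p_0}(w)$,
\begin{equation}\label{key}
\exp\big(\lambda\|\omega\|_{p,w}^p\big)\le C\sum_x\frac{w(x)}S\,e^{Y_x(\omega)} .
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge1$ and $t\ge0$, we have $nt^r\le n^{1+\theta}+t^{p_0}$, because
either $t^r\le n^\theta$ or $n\le t^{r/\theta}$. Also,
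$\sum_{x\sim y}w(x)\le\varkappa n(y)w(y)$. Hence
\begin{align*}
\sum_xw(x)E_x(\omega)&\le(1+\varkappa)\sum_xw(x)n(x)\big(1+|\omega(x)|^r\big)\\
&\le(1+\varkappa)\big(2\Theta+\|\omega\|_{p_0,w}^{p_0}\big)<\infty .
\end{align*}
So $\sum_xw(x)Y_x(\omega)$ is well defined in $(-\infty,+\infty]$, and
\begin{align*}
\sum_xw(x)Y_x(\omega)
&\ge\sum_xw(x)\Big(\frac{a_V}2|\omega(x)|^q-M|\omega(x)|^{p_0}\Big)-2M\Theta\\
&\ge\lambda\Theta\|\omega\|_{p,w}^p-bS-2M\Theta .
\end{align*}
Dividing by $S\in[1,\Theta]$, we get
\[
\lambda\|\omega\|_{p,w}^p\le\log C+\sum_x\frac{w(x)}S\,Y_x(\omega).
\]
Now \eqref{key} follows by Jensen's inequality. (If the last sum is
$+\infty$, then so is the right-hand side of \eqref{key}, as $e^t\ge t$.)
\end{proof}

\begin{corollary}\label{Co}
The estimate $\int\exp(\lambda\|\omega\|_{p,w}^p)\,\mu({\rm d}\omega)\le C$
holds
\begin{itemize}
\item[(a)] for every $\mu\in\mathcal{G}$ carried by $L^{p_0}(w)$;
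\item[(b)] for $\mu=\pi_\Lambda(\cdot|0)$ with any $\Lambda\Subset{\sf V}$.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases, \eqref{key} holds $\mu$-almost surely, so by Tonelli's theorem
it suffices to check that $\mu(e^{Y_x})\le1$ for all $x$. In case (a), this
is Lemma \ref{L1}. In case (b), the same lemma applies to $x\in\Lambda$ by
\eqref{cons}, while for $x\notin\Lambda$ we have $\omega(x)=0$ and hence
$Y_x\le0$ almost surely.
\end{proof}

\subsection{Weak compactness and the proof of the basic theorem}\label{S42}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $L^p(w_\alpha)\subset L^{p_0}(w_\alpha)$, Corollary \ref{Co}(a) gives
\eqref{E1}, with the constant \eqref{C}. As
$|\omega(x)|^p\le\|\omega\|_{p,\alpha}^p/w_\alpha(x)$, we get \eqref{E2} with
$C(p,\alpha;\lambda,x)=C(p,\alpha;\lambda/w_\alpha(x))$.

The function $\Phi(\omega)=\exp(\|\omega\|_{p,\alpha}^p)$ is lower
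semicontinuous on $\Omega$. Its sublevel sets are compact, being closed and
bounded in each coordinate. Therefore
\[
\mathcal{K}=\{\mu\in\mathcal{P}(\Omega):\mu(\Phi)\le C(p,\alpha;1)\}
\]
is closed and tight, hence compact by Prokhorov's theorem. Its elements are
carried by $L^p(w_\alpha)$, so by \eqref{E1}
\[
\mathcal{G}_{p,\alpha}=\bigcap_{\Lambda\Subset{\sf V}}\mathcal{K}_\Lambda,
\qquad \mathcal{K}_\Lambda:=\{\mu\in\mathcal{K}:\mu\pi_\Lambda=\mu\}.
\]

Each $\mathcal{K}_\Lambda$ is closed, because $\pi_\Lambda(f|\cdot)$ is
bounded and continuous whenever $f$ is. Indeed, if $\xi_k\to\xi$, the values
of $\xi_k$ at the finitely many neighbors of $\Lambda$ stay bounded. Since
$q>r$, the functions $e^{-H_\Lambda(\omega_\Lambda|\xi_k)}$ are then dominated
by one multiple of $\prod_{x\in\Lambda}e^{-a_V|\omega(x)|^q/2}$, and
dominated convergence applies to the numerator and to the denominator of
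$\pi_\Lambda(f|\xi_k)$.

By Corollary \ref{Co}(b) and \eqref{cons}, $\pi_\Lambda(\cdot|0)$ belongs to
$\mathcal{K}_\Delta$ for all $\Delta\subset\Lambda$. Thus the compact sets
$\mathcal{K}_\Lambda$ have the finite intersection property, and their
intersection is non-void and compact.
\end{proof}

\subsection{Proofs of the extensions}

\begin{proof}[Proof of Theorem \ref{T2}]
The second assertion is contained in Corollary \ref{Co}(a). For the first
one, let $\alpha,\alpha'$ be admissible and $\mu\in\mathcal{G}_{p_0,\alpha}$.
The weights $w^N=\min\{w_{\alpha'},Nw_\alpha\}$, $N\in\mathbb{N}$, obey
\eqref{w} with $\varkappa=e^{\max\{\alpha,\alpha'\}}$ and
$\Theta=\Theta(\alpha',\theta)$, and $\mu$ is carried by each
$L^{p_0}(w^N)$. Apply Corollary \ref{Co}(a) with $p=q$ and
$\lambda=a_V/(4\Theta)$. The constant $C$ does not depend on $N$, and
$w^N\uparrow w_{\alpha'}$. By monotone convergence,
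$\mu\in\mathcal{G}_{q,\alpha'}$. Hence, for any $p,p'\in[p_0,q]$,
\[
\mathcal{G}_{p,\alpha}\subset\mathcal{G}_{p_0,\alpha}\subset
\mathcal{G}_{q,\alpha'}\subset\mathcal{G}_{p',\alpha'} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\epsilon>0$ and $\alpha_k\downarrow\underline\alpha$ with
$\alpha_k>\underline\alpha$. By Theorem \ref{T2} and Markov's inequality,
there are $R_k$ such that the set
\[
B=\{\omega:\|\omega\|_{q,\alpha_k}\le R_k\text{ for all }k\}\subset\widetilde\Omega
\]
has measure at least $1-\epsilon$ under every $\mu\in\mathcal{G}^{\rm t}$.
This set is compact in $\Omega$. For $\omega\in B$, $p<q$ and
$\alpha\ge\alpha_k$, H\"older's inequality gives
\[
\sum_{x\notin\Lambda}w_\alpha(x)|\omega(x)|^p\le
R_k^p\Big(\sum_{x\notin\Lambda}w_{\alpha_k}(x)\Big)^{1-p/q},
\]
which tends to zero as $\Lambda\uparrow{\sf V}$. So pointwise convergence in
$B$ implies convergence in $\widetilde\Omega$, and $B$ is compact there too.
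Thus $\mathcal{G}^{\rm t}$ is tight in $\mathcal{P}(\widetilde\Omega)$. It is
also closed, by Theorem \ref{T1} and the continuity of the embedding
$\widetilde\Omega\hookrightarrow\Omega$. Prokhorov's theorem completes the
proof.
\end{proof}

\section{Repulsive graphs}\label{S5}

Given $n_*>2$, call a vertex a \emph{hub} if its degree exceeds $n_*$.
Building on \cite{BD}, the authors of \cite{KKP} considered graphs in which
distinct hubs obey
\begin{equation}\label{rep}
\rho(x,y)\ge\phi\big(\max\{n(x),n(y)\}\big);
\end{equation}
see also \cite{KK}. They proved Assumption \ref{A}(i) for
$\phi(t)=\upsilon\log t\,(\log\log t)^{1+\varepsilon}$
\cite[Theorem 5.2]{KKP}. For $t\ge n_*+1$, this function is at least a
positive multiple of $\log t$, so the following statement contains theirs. As
in \cite{BD,KKP}, we bound spheres by products of degrees along paths.

\begin{theorem}\label{T4}
Let \eqref{rep} hold with $\phi(t)=\upsilon\log t$, $\upsilon>0$, and put
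$d=n_*e^{1/\upsilon}$. Then $\Theta(\alpha,\theta)<\infty$ for all $\theta>0$
and $\alpha>(2+2\theta)\log d$.
\end{theorem}

\begin{proof}
The finiteness of $\Theta(\alpha,\theta)$ does not depend on the root, so we
may take $o$ to be a hub if there is one. Let $o=x_0,\dots,x_N=x$ be a
shortest path, $N\ge1$. If $x_k$, $k\ge1$, is a hub and $x_j$ is the
preceding hub on the path, then $n(x_k)\le e^{(k-j)/\upsilon}$ by
\eqref{rep}. The differences $k-j$ add up to at most $N$, whence
\[
n(x_1)\cdots n(x_N)\le d^N .
\]
In particular, $n(x)\le d^N$. Moreover, the simple random walk from $o$
follows this path with probability at least $1/(n(o)d^N)$, so at most
$n(o)d^N$ vertices lie at distance $N$ from $o$. For $N\ge2$, their total
contribution to $\Theta(\alpha,\theta)$ is therefore at most
\[
n(o)d^N\cdot d^{(1+\theta)N}\cdot d^{\theta(N+1)}\,e^{-\alpha N},
\]
which is summable in $N$.
\end{proof}

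\end{document}
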